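# Finding minimally $k$-connected spanning subgraphs in linear time, via unbreakable tree decompositions

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is *minimally $k$-connected* if it is $k$-connected and loses this property when any edge is deleted. Extracting such a spanning subgraph is a basic step in network design. For $k=1$ the task is to find a spanning tree. For $k=2$, Han, Kelsen, Ramachandran and Tarjan solved it in linear time in 1992. To our knowledge, linear time has remained open for every $k\ge 3$.

We give a deterministic linear-time algorithm for every fixed $k$, for both vertex- and edge-connectivity. It also computes inclusion-minimal augmentations of a prescribed subgraph. The algorithm works on a tree of small separators and rests on a dichotomy. Either many undecided edges lie in pieces whose effect on the rest of the graph has a constant-size description, or a constant fraction of them can be decided at once.

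As an application, we obtain a linear-time $(1+1/k+\varepsilon)$-approximation for the smallest $k$-connected spanning subgraph.

## 1 Introduction

**Background and motivation.** Let $G$ be a $k$-connected graph with $n$ vertices and $m$ edges. Finding a $k$-connected spanning subgraph with the fewest edges is NP-hard for $k\ge2$, so one often asks instead for a subgraph with no superfluous edge. Minimality has strong structural consequences [9], and approximation algorithms rely on them [2]. The sparse certificates of Nagamochi and Ibaraki [11] reduce $G$ to at most $kn$ edges in linear time, but need not be minimal. Testing their edges one at a time takes $O(m+k^3n^2)$ time in total.

The difficulty is that one deletion can make distant edges indispensable. Han, Kelsen, Ramachandran and Tarjan [5] overcame this for biconnectivity and 2-edge-connectivity. They showed that a natural approach needs $\Omega(m+n\log n)$ time, and they reached linear time by shrinking the graph between rounds of deletions. Their shrinking operations are specific to $k=2$.

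For larger fixed $k$, almost-linear bounds can be assembled from recent tools. For edge-connectivity one can use the dynamic structure of Jin and Sun [6]. For vertex-connectivity one can apply divide and conquer to the edges, in the style of [12], with the vertex sparsifiers of Saranurak and Yingchareonthawornchai [13]. Divide and conquer loses a logarithmic factor even if the sparsifiers take linear time. Korhonen [7] showed how to *test* $k$-connectivity in linear time, but a test does not say which edges can be deleted together.

**Contributions.** We settle the problem for every fixed $k$, even when some edges must be kept.

**Theorem 1.** *There are a computable function $f$ and a deterministic algorithm with the following property. Given $k\ge2$, a $k$-connected graph $G=(V,E)$ and a set $F\subseteq E$, the algorithm finds in time $O(m)+f(k)\,n$ an inclusion-minimal set $F'\subseteq E\setminus F$ such that $(V,F\cup F')$ is $k$-connected. The same holds for $k$-edge-connectivity in multigraphs.*

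For $F=\emptyset$ the output is a minimally $k$-connected, or minimally $k$-edge-connected, spanning subgraph.

As in [5], we alternate between deciding a constant fraction of the undecided edges and shrinking the graph. For shrinking we use a vertex sparsifier based on covering sets, following [8, 13]. Our main contribution is the deciding step. It starts from Korhonen's tree decomposition [7], computed for separators much larger than $k$, and has two cases.

**Rich cells.** Suppose that many undecided edges lie in pieces that have a small boundary and many such edges each. As with protrusions in kernelization [1], such a piece has only boundedly many possible behaviours. We recurse on a few representative edges from each piece. A constant number of these small recursive calls decides all the edges of all the pieces.

**Scattered edges.** Otherwise we select a constant fraction of the edges that lie far from one another. Either many of them fail a local test and must be kept, or we tentatively delete many that pass. This may destroy $k$-connectivity. However, we show that the ends of the deleted edges fall into very few well-connected classes. A sparse certificate on these classes restores $k$-connectivity with at most half of the deleted edges.

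**Approximation.** Minimal augmentation is one of the two steps of the $(1+1/k)$-approximation of Cheriyan and Thurimella [2]. Theorem 1 gives the following, proved in Appendix C.

**Corollary 2.** *For fixed $k\ge2$ and $\varepsilon>0$, a $k$-connected spanning subgraph with at most $1+1/k+\varepsilon$ times the minimum number of edges can be found deterministically in linear time.*

## 2 Preliminaries

We fix $k\ge2$ and work on a word RAM. Except in Theorem 1 and Lemmas 4 and 5, hidden constants may depend on $k$.

**Graphs and separations.** Graphs are undirected and loopless. They may have parallel edges, but inputs for vertex-connectivity are simple. We write $\|G\|=|V(G)|+|E(G)|$. The set of ends of an edge set $D$ is $V(D)$, and the set of neighbours outside a vertex set $C$ is $N(C)$.

A *separation* is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its *separator* is $X\cap Y$, its *order* is $|X\cap Y|$, and its *trace* on a set $Z$ is $(X\cap Z,Y\cap Z)$. Given a trace, at most $k$ searches for augmenting paths find a minimum-order separation with that trace, or show that none has order less than $k$. We call this linear-time computation a *flow test*.

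Let $Q$ and $N\supseteq N(Q)$ be disjoint vertex sets. We write $G\langle Q,N\rangle$ for the graph on $Q\cup N$ formed by the edges with an end in $Q$. A separation of $G$ restricts to a separation of this graph. *Exchanging* the restriction for another separation with the same trace on $N$ gives a separation of $G$ again.

**Removable edges.** A vertex set $Z$ is *inseparable* in $G$ if, for every vertex set $S$ with $|S|<k$, the set $Z\setminus S$ lies within one component of $G-S$. Subsets of inseparable sets are inseparable. A graph with more than $k$ vertices is $k$-connected exactly when its vertex set is inseparable.

An edge set $D$ is *removable* if $G-S$ and $G-D-S$ have the same partition into components whenever $|S|<k$. Equivalently, the two ends of each edge of $D$ are inseparable in $G-D$. An edge $e$ is *critical* if $\{e\}$ is not removable. Since deleting edges can only refine the partition into components, we have the following.

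**Observation 3.**
1. *For disjoint $D$ and $D'$, the set $D\cup D'$ is removable in $G$ if and only if $D$ is removable in $G$ and $D'$ is removable in $G-D$.*
2. *Deleting a removable set keeps critical edges critical and inseparable sets inseparable.*
3. *If $Z\supseteq V(D)$ is inseparable in $G$, then $D$ is removable if and only if $Z$ is inseparable in $G-D$.*

**Certificates and tree decompositions.** An *adhesion set* of a tree decomposition is the intersection of two adjacent bags. Theorem 1 uses two known results, both deterministic.

**Lemma 4** (Sparse certificates [11]). *Given a simple graph, one can find in time $O(n+m)$ a spanning subgraph with at most $kn$ edges in which the ends of each omitted edge are joined by $k$ internally disjoint paths. The same holds for multigraphs and edge-disjoint paths.*

**Lemma 5** (Unbreakable decompositions [7]). *Given a graph and $h\ge1$, one can find in time $h^{O(h^2)}n+O(m)$ a tree decomposition with the following properties. All adhesion sets have size less than $h$. For every bag $B$ and every separation $(X,Y)$ of order less than $h$, either $|X\cap B|<h$ or $|Y\cap B|<h$.*

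## 3 The deletion algorithm

An *instance* is a pair $(G,U)$, where $U\subseteq E(G)$ contains no two parallel edges and $V(U)$ is inseparable in $G$. The edges of $U$ are the undecided ones, and their ends are the *terminals*. We write $r=|U|$ and $T=V(U)$. Our goal is a maximal removable subset of $U$. The proofs for this section are in Appendix A.

### 3.1 Properties of parts and small separations

We first coarsen the tree decomposition so that it has few parts compared with a given total weight.

**Definition 6** (Parts). Let $H$ have nonnegative integer vertex weights of total $w\ge\mu\ge1$. An *$(h,\mu)$-decomposition* consists of edge-disjoint subgraphs $H_1,\dots,H_p$ with union $H$, called *parts*, and sets $R_i\subseteq B_i\subseteq V(H_i)$, such that:

- (a) $R_i$ contains every vertex of $H_i$ that lies in another part or has weight at least $\mu$;
- (b) $p+\sum_i|R_i|\le 25hw/\mu$;
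- (c) each component of $H_i-B_i$ has weight less than $\mu$ and at most $2h$ neighbours;
- (d) for each $i$ and each separation $(X,Y)$ of $H$ of order less than $h$, either $|X\cap B_i|\le2h$ or $|Y\cap B_i|\le2h$.

A side that satisfies the bound in (d) is *small for $i$*.

**Lemma 7.** *For fixed $h$, an $(h,\mu)$-decomposition can be computed in time $O(\|H\|)$.*

Group the components of $H_i-B_i$ by their neighbourhoods. The union of a group is a *cell*. The *atoms* of part $i$ are its cells and the single vertices of $B_i$, so they partition $V(H_i)$. Let $\Gamma_i$ be the simple graph on these atoms in which two atoms are adjacent if an edge of $H_i$ joins them. Put
$$\Delta_h=4^h+3h,\qquad \Lambda_h=\Delta_h^{\Delta_h}.$$

An atom is *light* if its degree in $\Gamma_i$ is at most $\Delta_h$. All cells are light. Two atoms of part $i$ are *close* if $\Gamma_i$ joins them by a path of at most $\Delta_h$ atoms, all of them light, including the ends. Thus an atom is close to at most $\Lambda_h$ atoms, and it is close to itself exactly when it is light.

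For $u\in V(H_i)$, the *region* $\Omega_i(u)$ is the union of the atoms close to the atom containing $u$. Regions describe what a small separator can cut off.

**Lemma 8** (Small sides are local). *Let $(X,Y)$ be a separation of $H$ of order less than $h$ with separator $S$, and let $X$ be small for $i$.*
1. *At most $\Delta_h$ atoms of part $i$ meet $X$.*
2. *Let $u\in V(H_i)\cap(X\setminus Y)$, and let $C$ be the component of $H_i-S$ containing $u$. Then $C\subseteq\Omega_i(u)$. If $C$ avoids $R_i$, then $C$ is a component of $H-S$.*

A first consequence is that an instance can be shrunk to size $O(r)$.

**Lemma 9** (Compression). *Given an instance $(G,U)$ with $U\ne\emptyset$, one can compute in time $O(\|G\|)$ an instance $(G',U)$ with $\|G'\|=O(r)$ in which the same subsets of $U$ are removable.*

### 3.2 Finding a maximal removable set

We use the following constants. Each depends only on $k$ and on those before it.
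$$M_0=1000k^4\Lambda_k,\qquad L=\Lambda_kM_0,\qquad K=2k+L+1,$$
$$\tau=4k\cdot9^K,\qquad \nu=4(\tau+1)2^\tau,\qquad c=\nu\Delta_K\Lambda_K,$$
$$\delta=\frac1{8k^2},\qquad \gamma=\frac{\delta^2}{192c},\qquad M=\frac{25K(L+\Delta_K^2)}{\gamma}.$$

Let $(G,U)$ be an instance with $r\ge M$. Weight each vertex by its degree in $U$, and fix a $(K,M)$-decomposition of $G$. A cell is *rich* if at least $\nu$ edges of $U$ have an end in it. For $D\subseteq W\subseteq U$, we say that $D$ *settles* $W$ if $D$ is removable and every edge of $W\setminus D$ is critical in $G-D$.

In a rich cell, many edges are interchangeable as far as the rest of the graph is concerned. This lets us settle them through much smaller instances.

**Proposition 10** (Rich cells). *Let $W$ consist of the edges of $U$ with an end in a rich cell. A set that settles $W$ can be found in time $O(\|G\|)$, plus at most $\tau+1$ computations of a maximal removable set. These computations are on instances whose graphs are subgraphs of $G$ and which have at most $r/4$ undecided edges in total.*

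If rich cells account for few edges, we look for a set of the following kind.

**Definition 11** (Scattered set). Let $A\subseteq U$. A *hub* is a vertex incident with at least two edges of $A$. For a vertex set $C$, let $a(C)$ be the number of edges of $A$ with an end in $C$. The set $A$ is *scattered* if:

- (i) there are at most $|A|/(4k^2)$ hubs;
- (ii) whenever $|S|\le2k$ and $C$ is a component of $G-A-S$ with $1\le a(C)\le L$, we have $a(C)=1$ and $|S|\ge k$.

A component as in (ii) has fewer than $K$ neighbours in $G$. It is therefore visible in our decomposition before $A$ is chosen, which is why we decompose with $K$ in place of $k$.

**Proposition 12** (Finding a scattered set). *Suppose that at least $r/2$ edges of $U$ have no end in a rich cell. In time $O(\|G\|)$ one can find either at least $\gamma r$ critical edges of $U$, or a scattered set of at least $2\gamma r$ edges.*

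A scattered set need not be removable, but half of it is.

**Proposition 13** (Scattered sets and removability). *Given a scattered set $A$ with $|A|\ge M_0$, one can find in time $O(\|G\|)$ a removable set $D\subseteq A$ with $|D|\ge|A|/2$.*

Since $2\gamma r\ge2\gamma M\ge M_0$, this applies to the set from Proposition 12. We can now state the algorithm.

**Algorithm 1.** $\mathsf{Thin}(G,U)$

1. If $U=\emptyset$, return $\emptyset$. Otherwise replace $G$ by the graph of Lemma 9.
2. If $r<M$, go through $U$ and delete each edge that a flow test shows to be removable at that moment. Return the deleted edges.
3. Compute a $(K,M)$-decomposition. Let $W$ consist of the edges of $U$ with an end in a rich cell.
4. If $|W|\ge r/2$, find $D$ settling $W$ by Proposition 10, calling $\mathsf{Thin}$ on the smaller instances.
5. Otherwise apply Proposition 12. If it returns critical edges, let $W$ be their set and $D=\emptyset$. If it returns a scattered set, find $D$ by Proposition 13 and let $W=D$.
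6. Return $D\cup\mathsf{Thin}(G-D,\,U\setminus W)$.

**Theorem 14.** *On every instance $(G,U)$, Algorithm 1 returns a maximal removable subset of $U$ in time $O(\|G\|)$.*

Appendix B derives Theorem 1 from Theorem 14.

## 4 Conclusions

Inclusion-minimal $k$-connected and $k$-edge-connected spanning subgraphs can be found in optimal time for every fixed $k$. The result is theoretical, since our function $f$ is a tower of exponentials of constant height. It would be interesting to reduce this dependence, and to find a practical algorithm for $k=3$. Our method does not address directed graphs, where the corresponding problem for strong connectivity was studied by Gibbons et al. [4].

## References

[1] H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) kernelization. *J. ACM* 63(5), 2016.

[2] J. Cheriyan, R. Thurimella. Approximating minimum-size $k$-connected spanning subgraphs via matching. *SIAM J. Comput.* 30(2):528–560, 2000.

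[3] H. N. Gabow. The weighted matching approach to maximum cardinality matching. *Fund. Inform.* 154:109–130, 2017.

[4] P. Gibbons, R. Karp, V. Ramachandran, D. Soroker, R. Tarjan. Transitive compaction in parallel via branchings. *J. Algorithms* 12:110–125, 1991.

[5] X. Han, P. Kelsen, V. Ramachandran, R. Tarjan. Computing minimal spanning subgraphs in linear time. *SIAM J. Comput.* 24(6):1332–1358, 1995. Preliminary version in SODA 1992.

[6] W. Jin, X. Sun. Fully dynamic $s$-$t$ edge connectivity in subpolynomial time. FOCS 2021.

[7] T. Korhonen. Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more. STOC 2025. arXiv:2411.02658.

[8] S. Kratsch, M. Wahlström. Representative sets and irrelevant vertices: new tools for kernelization. *J. ACM* 67(3), 2020.

[9] W. Mader. Ecken vom Grad $n$ in minimalen $n$-fach zusammenhängenden Graphen. *Arch. Math.* 23:219–224, 1972.

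[10] S. Micali, V. V. Vazirani. An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs. FOCS 1980.

[11] H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica* 7:583–596, 1992.

[12] R. Peng, B. Sandlund, D. D. Sleator. Optimal offline dynamic 2, 3-edge/vertex connectivity. WADS 2019.

[13] T. Saranurak, S. Yingchareonthawornchai. Deterministic small vertex connectivity in almost linear time. FOCS 2022. arXiv:2210.13739.

---

# Appendix

## A Proofs for the deletion algorithm

### A.1 Properties of parts and small separations

**Proof of Lemma 7.** Root the tree decomposition of Lemma 5. Charge the weight of each vertex to its *top node*, the highest node whose bag contains it. Going bottom-up, mark a node whenever the unclaimed weight in its subtree is at least $\mu$, and let the node claim that weight. Then mark the root and close the marked set under lowest common ancestors. At most $2(w/\mu+1)\le4w/\mu$ nodes are marked.

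Call the components of the forest of unmarked nodes *fragments*. Each fragment is charged less than $\mu$. It has a marked parent and at most one marked child. We form two kinds of groups of nodes.

- A marked node, together with the fragments attached directly below it that have no marked child. Here $B_i$ is the bag of the marked node.
- A fragment with a marked child. Here $B_i$ is the union of the two adhesion sets on the tree edges leaving the fragment.

Let $V(H_i)$ be the union of the bags of group $i$. The lower of the top nodes of the two ends of an edge has both ends in its bag, and we assign the edge to the group of that node. Let $R_i$ consist of the adhesion sets on tree edges leaving group $i$, and of the vertices of weight at least $\mu$ whose top node is in the group. Such top nodes are marked, so $R_i\subseteq B_i$. Property (a) holds because the bags containing a vertex form a subtree.

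There are $p\le8w/\mu$ groups, and contracting them gives a tree. Hence $\sum_i|R_i|\le2hp+w/\mu$, which gives (b). The vertices of a component of $H_i-B_i$ occur only in the bags of one fragment. Its neighbours lie in the at most two adhesion sets leaving that fragment. This gives (c). Property (d) follows from Lemma 5 for groups of the first kind, and from $|B_i|\le2h$ for the second. All steps take linear time. ∎

By radix sorting the neighbourhoods of the components, we also obtain the cells and the graphs $\Gamma_i$ in linear time. The atoms close to a given atom can then be listed in constant time. Note that, by (a), every edge of $H$ at a vertex of $V(H_i)\setminus R_i$ belongs to $H_i$.

**Proof of Lemma 8.** (1) At most $2h$ vertices of $B_i$ lie in $X$, and fewer than $h$ cells meet $S$. Any other cell meeting $X$ has a component inside $X\setminus Y$, so its neighbourhood is a subset of $X\cap B_i$. There are at most $4^h$ such cells.

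(2) We have $C\subseteq X\setminus Y$, so all neighbours of a vertex of $C$ lie in $X$. By (1), every vertex of $C\cap B_i$ is a light atom. Thus the atoms meeting $C$ are all light, there are at most $\Delta_h$ of them, and they induce a connected subgraph of $\Gamma_i$. They are therefore pairwise close, and $C\subseteq\Omega_i(u)$. The last assertion follows from (a). ∎

**Proof of Lemma 9.** Let $H=G-U$. Call a trace on $T$ *feasible* if it is the trace of a separation of $H$ of order less than $k$. For $D\subseteq U$, the set $T$ fails to be inseparable in $G-D$ exactly when some feasible trace $(X_0,Y_0)$ has $X_0\setminus Y_0$ and $Y_0\setminus X_0$ nonempty, with no edge of $U\setminus D$ between them. By Observation 3(3), it suffices to find a graph of size $O(|T|)$ with the same feasible traces as $H$, and then to add $U$ to it.

*A covering set.* Give the terminals weight 1 and all other vertices weight 0, and compute a $(k,1)$-decomposition of $H$. All terminals in $H_i$ then lie in $R_i$. Select each atom of part $i$ that is close to a vertex of $R_i$, and also its neighbours in $\Gamma_i$. By (b), $O(|T|)$ atoms are selected.

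Let $Z$ contain all the sets $R_i$ and all selected atoms that are vertices of some $B_i$. For each selected cell $Q$ and each of the at most $9^k$ traces on $N(Q)$, run a flow test in $H\langle Q,N(Q)\rangle$. If it returns a separation, add the separator to $Z$. Then $T\subseteq Z$ and $|Z|=O(|T|)$. The total time is linear because cells are disjoint.

We claim that every feasible trace is attained by a separation of order less than $k$ whose separator lies in $Z$. Among the separations with this trace, choose $(X,Y)$ with a smallest separator $S$. Subject to this, minimize $|S\setminus Z|$. Suppose that $s\in S\setminus Z$. Then $s$ is not a terminal, and it lies in a single part $H_i$. By symmetry, assume that $X$ is small for $i$.

Let $C^*$ be the union of the components of $H-S$ that lie in $X\setminus Y$ and contain a neighbour of $s$. If $C^*$ had no terminal, then $(X\setminus(C^*\cup\{s\}),\,Y\cup C^*)$ would be a separation with the same trace and smaller order. So $s$ has a neighbour $u\in X\setminus Y$ whose component in $H-S$ contains a terminal.

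The component of $u$ in $H_i-S$ must meet $R_i$, since otherwise it would be a component of $H-S$ without terminals. By Lemma 8(2), the atom of $u$ is close to a vertex of $R_i$. Hence the atom of $s$ is selected. As $s\notin Z$, this atom is a cell $Q$. Exchange the restriction of $(X,Y)$ to $H\langle Q,N(Q)\rangle$ for the separation that the flow test found. The trace on $T$ is unchanged, the order does not increase, and fewer separator vertices lie outside $Z$. This contradiction proves the claim.

*Removing the other vertices.* Start from $H[Z]$. For each component $C$ of $H-Z$, choose $\min(k,|N(C)|)$ vertices of $N(C)$ and join each of them to all other vertices of $N(C)$. The resulting graph $H'$ has size $O(\|H\|)$, and each $N(C)$ is inseparable in it.

A separation of $H$ with separator in $Z$ has each $N(C)$ within one side, so it restricts to a separation of $H'$. Conversely, a separation of $H'$ of order less than $k$ has each $N(C)$ within one side. Adding each $C$ to such a side gives a separation of $H$ of the same order. By the claim, $H$ and $H'$ have the same feasible traces.

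Finally, remove parallel copies of edges from $H'$ and apply Lemma 4. This preserves the set of separations of order less than $k$ and leaves at most $k|Z|$ edges. ∎

### A.2 Finding a maximal removable set

**Proof of Proposition 10.** Each component of a rich cell is incident with fewer than $M$ edges of $U$. Grouping components greedily, we split every rich cell into *pieces*, each incident with at least $\nu$ and fewer than $2\nu+M$ edges of $U$. No edge joins two pieces, so there are at most $r/\nu$ pieces.

For a piece $Q$, let $N$ be the neighbourhood of its cell, so that $|N|\le2K$. We identify the piece with $P=G\langle Q,N\rangle$. Below, $G$ and $P$ lose edges, while $Q$, $N$ and $T$ stay fixed. We delete only removable sets, so $T$ stays inseparable.

*Profiles.* The *profile* $\pi(P)$ is the set of tuples $(X_0,Y_0,j,\alpha,\beta)$, with $0\le j<k$ and $\alpha,\beta\in\{0,1\}$, for which $P$ has a separation $(X,Y)$ such that:

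- its trace on $N$ is $(X_0,Y_0)$ and its order is at most $j$;
- $X\setminus Y$ contains at least $\alpha$ terminals, and $Y\setminus X$ contains at least $\beta$ terminals.

There are at most $\tau$ possible tuples, and deleting edges can only enlarge a profile. Since $P$ contains boundedly many terminals, flow tests for all traces on $N\cup(T\cap Q)$ compute $\pi(P)$ in time $O(\|P\|)$.

Suppose that we replace $P$ inside $G$ by a graph with the same vertices and the same profile. This does not change whether $T$ is inseparable. Indeed, take a separation $(X,Y)$ of order less than $k$ with terminals in both $X\setminus Y$ and $Y\setminus X$. Its restriction to $P$ gives a tuple, in which we take $j$ as small and $\alpha,\beta$ as large as possible. Exchange the restriction for a witness of this tuple in the new graph. The order does not increase, and both differences still contain terminals.

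The same argument applies to $P-e$ inside $G-e$. Together with Observation 3(3), it gives the following for edges $e,e'\in U$ of $P$.

- (P1) If $\pi(P-e)=\pi(P)$, then $e$ is removable.
- (P2) If $\pi(P-e)=\pi(P-e')$, then $e$ is critical if and only if $e'$ is critical.

*Rounds.* Perform the following two steps $\tau+1$ times.

1. In each piece $P$, delete edges $e\in U$ with $\pi(P-e)=\pi(P)$, one at a time, until no such edge remains.
2. In each piece $P$, choose one remaining edge $e\in U$ for each value of $\pi(P-e)$. Let $U'$ consist of these representatives from all pieces. Compute a maximal removable set for the instance $(G,U')$ and delete it.

The set $D$ of all deleted edges is removable, by (P1) and Observation 3(1).

Whenever a piece loses an edge in step 2, its profile grows strictly, because of step 1. This happens at most $\tau$ times. So for each piece there is a round in which it loses no edge in step 2. At the end of that round its representatives are critical, by maximality. By (P2), all its remaining edges of $U$ are then critical, and they stay critical. Hence $D$ settles $W$.

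Each round has $|U'|\le2^\tau r/\nu=r/(4(\tau+1))$. Apart from the computations on these instances, we compute boundedly many profiles per piece. This takes $O(\|G\|)$ time in total. ∎

**Proof of Proposition 12.** Write $\Delta=\Delta_K$ and $\Lambda=\Lambda_K$. The total weight is $2r$, so property (b) gives
$$p+\sum_i|R_i|\le\frac{50Kr}{M}=\frac{2\gamma r}{L+\Delta^2}.\tag{1}$$

Let $U_0$ consist of the edges of $U$ with no end in a rich cell. Each edge belongs to one part, and we always take the atoms and regions of its ends in that part. Within a part, a cell is incident with fewer than $\nu$ edges of $U_0$, and two vertices are joined by at most one. Hence a light atom is incident with at most $\nu\Delta$ edges of $U_0$ of its part. It follows that, for any given atom, at most $c=\nu\Delta\Lambda$ such edges have an end in an atom close to it.

*Step 1: spreading out.* Discard each edge of $U_0$ that has an end $u$ with $\Omega_i(u)\cap R_i\ne\emptyset$, where $i$ is the part of the edge. By (1), at most $2c\gamma r\le r/4$ edges are discarded.

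Say that two remaining edges of the same part *conflict* if an end of one lies in the region of an end of the other. This relation is symmetric, and each edge has at most $2c$ conflicts. Greedily choose a conflict-free set $A_1$ with
$$|A_1|\ge\frac{r/4}{2c+1}\ge\frac r{12c}>k^2 .$$
By (a), this set has the following property.

> $(*)$ If $e\in A_1$ belongs to part $i$ and $u$ is an end of $e$, then $\Omega_i(u)$ avoids $R_i$ and contains no end of any other edge of $A_1$.

*Step 2: a local test.* Say that $e\in A_1$ *fails* if it has an end $u$ for which there is a set $S\not\ni u$, with $|S|<k$, such that the component of $u$ in $G-e-S$ lies within $\Omega_i(u)$.

A failing edge is critical. Indeed, the other edges of $A_1$ have at least $k$ distinct ends, all outside $\Omega_i(u)$. One of these ends is not in $S$, so $T$ is not inseparable in $G-e$.

An end with an empty region cannot cause failure. For any other end $u$, we must decide whether fewer than $k$ vertices other than $u$ meet all paths of $G-e$ from $u$ to $V(G)\setminus\Omega_i(u)$. This takes at most $k$ searches for augmenting paths among the edges incident with $\Omega_i(u)$. By $(*)$, each light atom contains ends of at most one edge of $A_1$ of its part, so each vertex lies in at most $2\Lambda$ of the tested regions. All tests together therefore take linear time.

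If at least half of $A_1$ fails, we return these edges. There are at least $r/(24c)\ge\gamma r$ of them. Otherwise let $A_2$ consist of the edges that do not fail, so that $|A_2|\ge r/(24c)$.

*Step 3: few hubs.* We find $A_3\subseteq A_2$ with at most $\delta|A_3|$ hubs and with $|A_3|\ge\delta^2|A_2|/2\ge4\gamma r$.

If $|V(A_2)|\le\delta|A_2|$, take $A_3=A_2$. Otherwise take an inclusion-minimal subset $A'\subseteq A_2$ that covers $V(A_2)$. It is a forest of stars with more than $\delta|A_2|/2$ edges. If it has at most $\delta|A'|$ stars, take $A_3=A'$. Otherwise take one edge from each star.

*Step 4: many edges per part.* Discard the edges of $A_3$ in every part that has at most $L+\Delta^2$ of them. Call the remaining set $A$. By (1), at most $2\gamma r\le|A_3|/2$ edges are discarded. Thus $|A|\ge2\gamma r$, and $A$ has at most $2\delta|A|=|A|/(4k^2)$ hubs. This is condition (i) of Definition 11.

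*Condition (ii).* Let $|S|\le2k$, and let $C$ be a component of $G-A-S$ with $1\le a(C)\le L$. In $G$, the set $C$ has at most $2k+L<K$ neighbours. Hence
$$(X,Y)=(C\cup N_G(C),\ V(G)\setminus C)$$
is a separation of $G$ of order less than $K$. Take $e\in A$ with an end $u\in C$, and let $i$ be its part.

Suppose that $Y$ is small for $i$. By Lemma 8(1), at most $\Delta$ atoms of part $i$ meet $Y$. Each cell is incident with at most one edge of $A$, by $(*)$. So at most $\Delta+\binom\Delta2\le\Delta^2$ edges of $A$ in part $i$ have both ends in $Y$. By Step 4, more than $L$ edges of $A$ then have an end in $C$, a contradiction.

Therefore $X$ is small for $i$. Since $\Omega_i(u)$ avoids $R_i$, Lemma 8(2) shows that it contains the component of $u$ in $G-N_G(C)$, which is $C$. By $(*)$ we get $a(C)=1$. Consequently $C$ is a component of $G-e-S$ inside $\Omega_i(u)$. Since $e$ did not fail, $|S|\ge k$. ∎

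**Proof of Proposition 13.** Let $H=G-A$ and $\Lambda=\Lambda_k$. Weight each vertex by its degree in $A$, and compute a $(k,M_0)$-decomposition of $H$. In this proof, parts and atoms refer to this decomposition. We first cover $V(A)$ by few sets that are inseparable in $H$.

*Claim 1. For every atom $Q$, the set $Q\cap V(A)$ has fewer than $2k$ vertices or is inseparable in $H$.*

We may assume that $Q$ is a cell with at least $2k$ vertices of $V(A)$. Let $N$ be its neighbourhood in $H$, so $|N|\le 2k$. Each component $C$ of the cell is a component of $H-N$ with $a(C)<M_0\le L$. By (ii), $a(C)\le1$. Thus $C$ contains at most two vertices of $V(A)$, and the cell has at least $k$ components.

Let $|S|<k$. Some component of the cell avoids $S$, and every vertex of $N$ has a neighbour in it. So $N\setminus S$ lies within one component of $H-S$. Now take $u\in(Q\cap V(A))\setminus S$, and let $C'$ be its component in $H-S$. If $C'$ avoided $N$, it would lie within one component of the cell. Then $a(C')=1$ with $|S|<k$, contrary to (ii). Hence $C'$ meets $N\setminus S$, which proves the claim.

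Call an atom of part $i$ *special* if it is a vertex of $R_i$ or a cell of weight at least $M_0$. Every other atom has weight less than $M_0$. Call an atom *ordinary* if it is neither special nor close to a special atom. Let $O_i$ be the set of vertices of $V(A)$ in the ordinary atoms of part $i$.

*Claim 2. The set $O_i$ is inseparable in $H$.*

Let $(X,Y)$ be a separation of $H$ of order less than $k$ with $X$ small for $i$. It suffices to show that $O_i\subseteq Y$. Suppose that $u\in O_i\setminus Y$. The region $\Omega_i(u)$ consists of at most $\Lambda$ atoms, none of them special. So it avoids $R_i$ and has weight at most $\Lambda M_0=L$. By Lemma 8(2), it contains the component $C$ of $u$ in $H-(X\cap Y)$. Then $1\le a(C)\le L$, contrary to (ii). This proves the claim.

*Classes.* Let $s$ be the number of special atoms over all parts. By (b),
$$p+s\le(25k+1)\frac{2|A|}{M_0}\le\frac{52k|A|}{M_0}.$$
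At most $2\Lambda s$ atoms are not ordinary. By Claim 1, the vertices of $V(A)$ in such an atom form one inseparable set or fewer than $2k$ singletons, and counting them tells us which option to take. Together with the sets $O_i$, this covers $V(A)$ by at most
$$p+4k\Lambda s\le\frac{208k^2\Lambda|A|}{M_0}\le\frac{|A|}{4k^2}$$
inseparable sets. Make these sets disjoint, and move every hub into a set of its own. By (i), we obtain a partition of $V(A)$ into $q\le|A|/(2k^2)$ *classes*, each inseparable in $H$.

*Restoring connectivity.* Let $J$ be the simple graph on the classes in which two classes are adjacent if an edge of $A$ joins them. Apply Lemma 4 to $J$. For each edge of the resulting subgraph, keep $k$ of the corresponding edges of $A$, or all of them if there are fewer. At most $k^2q\le|A|/2$ edges are kept. Let $D$ consist of the other edges of $A$. The whole construction takes linear time.

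To see that $D$ is removable, let $uv\in D$ and let $S$ be a set of fewer than $k$ vertices avoiding $u$ and $v$. If $u$ and $v$ lie in the same class, they are connected in $H-S$.

Otherwise, view the kept edges as edges between classes. They contain $k$ paths from the class of $u$ to the class of $v$ that share no edge and no inner class. These are either $k$ parallel kept edges or come from the paths of Lemma 4.

Each vertex of $S$ is incident with edges of at most one of these paths. For a vertex that is not a hub, this holds because it is incident with at most one edge of $A$. A hub in $S$ is a class by itself, different from the classes of $u$ and $v$, so it lies on at most one path.

Hence on some path no edge has an end in $S$. Within each class, all vertices outside $S$ are connected in $H-S$. This path therefore yields a walk from $u$ to $v$ in $G-D-S$. ∎

**Proof of Theorem 14.**

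**(Correctness.)** We use induction on $r$. Line 1 preserves the removable subsets of $U$, and line 2 is correct by Observation 3. In lines 4 and 5, the set $D$ settles $W$, by Propositions 10, 12 and 13 and the induction hypothesis. Moreover $W\neq\emptyset$, and $(G-D,U\setminus W)$ is an instance by Observation 3(2).

Let $D'$ be the set returned by the call in line 6. Then $D\cup D'$ is removable by Observation 3(1). Every other edge of $U$ is critical in $G-D-D'$. For edges of $W$ this follows from Observation 3(2), and for the others from the maximality of $D'$. By Observation 3(1), $D\cup D'$ is maximal.

**(Running time.)** Let $t(r)$ bound the time of a call with $r$ undecided edges, excluding its own line 1. After line 1 the graph has size $O(r)$. The call makes at most $\tau+2$ recursive calls, and line 1 of each costs $O(r)$. Hence
$$t(r)\le C_0\,r+\sum_j t(r_j),$$
where $C_0$ depends only on $k$ and the $r_j$ are the numbers of undecided edges in the recursive calls.

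If line 4 applies, then $\sum_jr_j\le r/4+r/2$. If line 5 applies, then $|W|\ge\gamma r$ and there is a single recursive call. In both cases $\sum_jr_j\le(1-\gamma)r$. Induction gives $t(r)\le C_0r/\gamma$. Line 1 of the first call adds $O(\|G\|)$. ∎

## B From removable sets to spanning subgraphs

**Proof of Theorem 1.** Apply the appropriate version of Lemma 4 separately to $(V,F)$ and $(V,E\setminus F)$. This takes $O(m)$ time and gives sets $F_0$ and $U$, each of size at most $kn$. The graph $G_0=(V,F_0\cup U)$ has the required connectivity. For $F'\subseteq U$, the graph $(V,F\cup F')$ has it if and only if $(V,F_0\cup F')$ does. So it suffices to find a maximal $D\subseteq U$ for which $G_0-D$ has the required connectivity, and to return $F'=U\setminus D$.

**(Vertex-connectivity.)** The set $V$ is inseparable in $G_0$, so $(G_0,U)$ is an instance. By Observation 3(3), $D$ is removable exactly when $G_0-D$ is $k$-connected. Apply Theorem 14.

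**(Edge-connectivity.)** We use a variant of the reduction in [7]. Form a graph $G^*$ by replacing each vertex $v$ of $G_0$ with a clique $K_v$ on $k$ vertices. For each edge $e=uv$, add two new vertices joined by an edge $e^*$. Join one of them to all of $K_u$ and the other to all of $K_v$. Let $Z$ be the set of these new vertices, and write $D^*=\{e^*:e\in D\}$. We claim that $G_0-D$ is $k$-edge-connected if and only if $Z$ is inseparable in $G^*-D^*$.

$(\Rightarrow)$ Let $|S|<k$. Each $K_v\setminus S$ is nonempty and connected, and each vertex of $Z\setminus S$ has a neighbour in one of these sets. The set $S$ meets fewer than $k$ edges $e^*$. Since $G_0-D$ is $k$-edge-connected, $G^*-D^*-S$ is connected.

$(\Leftarrow)$ Suppose that some cut of $G_0-D$ has fewer than $k$ edges. Let $S$ contain one end of $e^*$ for each such edge $e$. Since $G_0$ is $k$-edge-connected, some $d\in D$ also crosses the cut. The ends of $d^*$ lie in different components of $G^*-D^*-S$, so $Z$ is not inseparable.

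Taking $D=\emptyset$ shows that $(G^*,U^*)$ is an instance. By Observation 3(3), $D^*$ is removable exactly when $G_0-D$ is $k$-edge-connected. Since $\|G^*\|=O(k^2n)$, Theorem 14 completes the proof. ∎

## C Approximating the smallest $k$-connected spanning subgraph

We follow the algorithm and analysis of [2], with faster versions of its two steps. We need two known facts.

- Every $k$-connected graph $(V,E')$ has a spanning subgraph of minimum degree at least $k-1$ with at most $|E'|-\lfloor n/2\rfloor$ edges [2].
- In a $k$-connected graph, every cycle of critical edges contains a vertex of degree $k$ [9].

**Proof of Corollary 2.** Let $b=k-1$, and let $\mathrm{opt}$ be the minimum number of edges of a $k$-connected spanning subgraph. Then $\mathrm{opt}\ge kn/2\ge n$. Let $\beta$ be the largest size of an edge set of maximum degree at most $b$.

We first find such a set of size at least $\beta-\varepsilon n$. Make $b$ copies of each vertex. Replace each edge $uv$ by two adjacent vertices, one joined to all copies of $u$ and the other to all copies of $v$. A maximum matching of the new graph has size $m+\beta$. In any matching of size $m+\beta'$, at least $\beta'$ original edges have both of their new vertices matched to copies, and these edges form a set of maximum degree at most $b$.

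Run $t=\lceil2k/\varepsilon\rceil$ phases of shortest augmenting paths. Each phase takes linear time and strictly increases the length of a shortest augmenting path [3, 10]. Afterwards every augmenting path has at least $2t+2$ vertices. Any three consecutive vertices include a copy, so the path contains at least $k/\varepsilon$ copies. There are $bn$ copies, and hence at most $\varepsilon n$ disjoint augmenting paths. This gives an edge set of size $\beta'\ge\beta-\varepsilon n$.

Extend this set greedily to a set $F$ of minimum degree at least $b$. At most $bn-2\beta'$ edges are added, so $|F|\le bn-\beta'$.

By the first fact, $G$ has an edge set $F^*$ of minimum degree at least $b$ with $|F^*|\le\mathrm{opt}-\lfloor n/2\rfloor$. Deleting at most $2|F^*|-bn$ of its edges brings the maximum degree down to at most $b$. Thus $\beta\ge bn-|F^*|$, and
$$|F|\le|F^*|+\varepsilon n\le\mathrm{opt}-\lfloor n/2\rfloor+\varepsilon n .$$

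Now compute $F'$ by Theorem 1. Its edges are critical in $(V,F\cup F')$. Every vertex on a cycle of $F'$ would have degree at least $k+1$ in this graph, so $F'$ is a forest by the second fact. Therefore
$$|F\cup F'|\le\mathrm{opt}-\lfloor n/2\rfloor+\varepsilon n+n-1\le\Big(1+\frac1k+\varepsilon\Big)\mathrm{opt}.\qquad∎$$
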